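\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A unipotent analogue of the anabelian conjecture]{A unipotent Hodge-theoretic analogue of Grothendieck's anabelian conjecture}
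\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Grothendieck's anabelian conjecture in which the \'etale fundamental group is replaced by the unipotent fundamental group, and the Galois action by the mixed Hodge structure. The pointed Torelli theorem of Hain and Pulte recovers a compact curve from the integral mixed Hodge structure on its fundamental group. We discard the integral structure and keep only the metabelian quotient of the complex Malcev Lie algebra with its three filtrations. This still sees every map to a hyperbolic curve: if $X$ is a pointed smooth variety and $Y$ is a pointed hyperbolic curve, compact or not, then every surjective filtered homomorphism between their Lie algebras is induced by a unique morphism $X\to Y$. For curves, it is enough to use a finite truncation whose order depends only on the topological types.
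\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X$ be a variety, by which we mean a smooth connected quasi-projective variety over $\C$, and let $x$ be a point of $X$. Write $J$ for the augmentation ideal of $\Z[\pi_1(X,x)]$. By work of Morgan \cite{Morgan} and Hain \cite{Hain,HainDR}, each truncation $\Z[\pi_1(X,x)]/J^{k+1}$ carries a mixed Hodge structure. The pointed Torelli theorem of Hain \cite{Hain} and Pulte \cite{Pulte} states that for a compact curve, the $2$-truncation determines $X$, and determines $x$ with at most two exceptions. Kaenders \cite{Kaenders} proved a version for once-punctured curves. These theorems rest on the classical Torelli theorem and hence on the lattice $H_1(X,\Z)$. With real coefficients, the $2$-truncation of a compact curve remembers only the genus.

Katz \cite{Katz} found a counterpart for graphs: a bijection between the oriented edges of two pointed $2$-edge connected graphs is an isomorphism if it matches the $2$-truncated group algebras of their fundamental groups. His theorem holds over any field, allows no exceptional base-points, and shows that the given map is itself geometric. He suggested that it might belong to an anabelian theory in which a small amount of noncommutativity forces rigidity. One would like to know whether there is such a theory for curves, with noncommutativity taking the place of the lattice. The strongest form of the question is modelled on Grothendieck's conjecture \cite{Grothendieck}, which concerns all dominant maps from a variety to a hyperbolic curve. We answer it in this form, for pointed maps.

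Our invariant is defined as follows. Let $\fg(X,x)$ be the complex Malcev Lie algebra of $\pi_1(X,x)$, that is, the primitive elements in the $J$-adic completion of $\C[\pi_1(X,x)]$. Let $\fm(X,x)$ be its quotient by the closure of $[[\fg,\fg],[\fg,\fg]]$. Both carry a weight filtration $W$, a Hodge filtration $F$, and the conjugate filtration $\ov F$. A \emph{Hodge morphism} is a continuous homomorphism of complex Lie algebras that preserves $W$, $F$ and $\ov F$. Homomorphisms of Lie algebras in rational or real mixed Hodge structures are examples, but we do not ask that any rational or real structure be preserved. A curve is \emph{hyperbolic} if its Euler characteristic is negative.

\begin{theorem}\label{t:main}
Let $(X,x)$ be a pointed variety and let $(Y,y)$ be a pointed hyperbolic curve. Then $h\mapsto h_*$ is a bijection from the dominant morphisms $h:X\to Y$ with $h(x)=y$ to the surjective Hodge morphisms
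\[\fm(X,x)\longrightarrow\fm(Y,y).\]
If $Y$ has genus zero, it is also a bijection from all pointed morphisms to all Hodge morphisms. The same statements hold with $\fg$ in place of $\fm$.
\end{theorem}

In particular, a surjective Hodge morphism automatically respects the integral structure. For $Y=\PP^1\setminus\{0,1,\infty\}$, the theorem identifies the solutions of the unit equation $f_1+f_2=1$ on $X$ with Hodge-theoretic data. This lets us reconstruct varieties of any dimension near a point.

\begin{corollary}\label{c:local}
Let $(X,x)$ and $(Y,y)$ be pointed varieties. Let $U$ and $V$ run over the Zariski neighborhoods of $x$ and $y$. A Hodge morphism of pro-objects $\{\fm(U,x)\}\to\{\fm(V,y)\}$ functorially induces a local homomorphism of $\C$-algebras $\cO_{Y,y}\to\cO_{X,x}$. Hence if the pro-objects are isomorphic, then $x$ and $y$ have isomorphic pointed Zariski neighborhoods.
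\end{corollary}

Although $\fm(Y,y)$ is infinite-dimensional, a bounded part of it suffices. Write $\fm_k=\fm/W_{-k-1}\fm$.

\begin{corollary}\label{c:finite}
For every $N$ there is a $k$ with the following property. If $(X,x)$ and $(Y,y)$ are pointed hyperbolic curves with first Betti numbers at most $N$, then every surjective Hodge morphism $\fm_k(X,x)\to\fm_k(Y,y)$ is induced by a unique pointed morphism $X\to Y$.
\end{corollary}

Theorem \ref{t:main} has the shape of Mochizuki's theorem \cite{Mochizuki}, which identifies dominant maps to a hyperbolic curve over a sub-$p$-adic field with open homomorphisms of fundamental groups over the Galois group, up to conjugacy. The closest Hodge-theoretic result that we know is due to Wang \cite{Wang}. For $X$ compact K\"ahler and $Y$ a compact hyperbolic curve, he shows that a homomorphism $\pi_1(X)\to\pi_1(Y)$ with image of finite index is geometric if it is equivariant for the $\C^*$-action of non-abelian Hodge theory. There one is given a map of discrete groups, and the proof uses the uniformizing representation of $\pi_1(Y)$. Neither is available to us. Corollary \ref{c:local} should be compared with Topaz's Torelli theorem for function fields \cite{Topaz}, which needs no base-point and only $2$-step nilpotent data, but uses rational coefficients and dimension at least two. Goncharov \cite{Goncharov} describes the real mixed Hodge structure on the fundamental group of a curve by explicit integrals. Placini, Stelzig and Zoller \cite{PSZ} show that related real invariants are nonzero on every compact curve of genus at least two.

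The idea of the proof is to find the lattice by analytic continuation. A Hodge morphism acts on cocycles with values in a character $\exp\int\theta$, but at first only for infinitesimal $\theta$. By playing $F$ against $\ov F$, we show that this action is an entire function of $\theta$. We can then evaluate it far from the origin, where the character or its local monodromy becomes trivial again. In genus zero this produces the function $h$ directly. In positive genus it produces a map to the Jacobian, and a periodicity argument shows that the map lands in the curve. The Hodge theory of families of rank one local systems that we use goes back to Green and Lazarsfeld \cite{GL} and Simpson \cite{Simpson}. The exceptional hyperplanes that appear in genus zero are those of Deligne's comparison theorem \cite{DeligneODE}.

Our proof of Corollary \ref{c:finite} gives no value for $k$, and it would be interesting to know whether $k$ can be chosen independently of $N$. We do not treat Hodge morphisms that are given only up to inner automorphism. One may also ask for a version of Theorem \ref{t:main} for metric graphs, where Cheng and Katz \cite{CK} have studied the integral theory.

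\section{Hodge structures and cocycles of fundamental groups}\label{s:cocycles}

We omit base-points from the notation when possible. Let $C$ be a curve with smooth compactification $\ov C$, and put $D=\ov C\setminus C$. A \emph{logarithmic form} on $C$ is a sum $\sigma+\tau$, where $\sigma$ is a $C^\infty$ section of $\Omega^1_{\ov C}(D)$ and $\tau$ is a $C^\infty$ form of type $(0,1)$ on $\ov C$. A function on a fundamental group has \emph{length at most $k$} if its linear extension kills $J^{k+1}$. We use the following facts from \cite{Hain,HainDR}.
\begin{enumerate}
\item[(H1)] The functions of finite length on $\pi_1(X)$ carry a functorial mixed Hodge structure, compatible with the product and coproduct. The homomorphisms $\pi_1(X)\to\C$ form a substructure, which is the usual one on $H^1(X,\C)$.
\item[(H2)] No nonzero function of length at most $k$ lies in $F^{k+1}$.
\item[(H3)] On a curve, consider a homotopy-invariant sum of iterated integrals of logarithmic forms. If each term involves at least $p$ forms of type $(1,0)$, then the sum lies in $F^p$.
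\end{enumerate}
Passing to the conjugate complex structure fixes $\pi_1$ and $W$ and exchanges $F$ with $\ov F$. It takes Hodge morphisms to Hodge morphisms. Therefore every statement below has a conjugate version.

\begin{lemma}\label{l:unique}
Two Hodge morphisms $\fm(X)\to\fm(Y)$ that agree modulo $W_{-3}\fm(Y)$ are equal. The same holds for $\fg$.
\end{lemma}

\begin{proof}
Deligne's bigrading $I^{p,q}$ \cite[Theorem 2.13]{CKS} splits $W$. It is defined by a formula in $W$, $F$ and $\ov F$, so Hodge morphisms preserve it. In the source, $\bigoplus_{p+q\geq-2}I^{p,q}$ maps onto $H_1(X,\C)$ and hence generates the Lie algebra topologically. In the target, this sum injects modulo $W_{-3}$.
\end{proof}

Let $H$ be a finite-dimensional complex vector space with a linear map to $H^1(X,\C)$. Let $\cO$ be the ring of entire functions on $H$ and let $\wh\cO$ be the ring of formal power series at $0$. For $\theta\in H$, put $\chi_\theta(\gamma)=\exp\int_\gamma\theta$. A \emph{cocycle} is a function $z$ on $\pi_1(X)$ satisfying
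\[z(\gamma\gamma')=z(\gamma)+\chi_\theta(\gamma)z(\gamma').\]
For fixed $\theta$, we write $Z_\theta(X)$ for the $\C$-valued cocycles. Regarding $\theta$ as a variable, we write $Z(X)\subset\wh Z(X)$ for the cocycles with values in $\cO$ and $\wh\cO$, and call them entire and formal. If $X$ is an affine curve, then $\pi_1(X)$ is free, so $Z(X)$ is a free $\cO$-module with fibers $Z_\theta(X)$ and completion $\wh Z(X)$. There is a distinguished cocycle $\kappa_X=\chi_\theta-1$.

Represent $\theta$ by a closed form. Call a $1$-form $\eta$ \emph{$\theta$-closed} if $d\eta+\theta\wedge\eta=0$. Such a form gives the cocycle
\begin{equation}\label{e:cocycle}
z_\theta(\eta)(\gamma)=\int_\gamma e^{\int_x\theta}\,\eta=\int_\gamma\eta+\int_\gamma\theta\eta+\int_\gamma\theta\theta\eta+\cdots.
\end{equation}
For example, $z_\theta(\theta)=\kappa_X$. We have $z_\theta(\eta)=0$ if and only if $\eta=df+f\theta$ for a single-valued function $f$ with $f(x)=0$. In that case $f$ is unique, and
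\begin{equation}\label{e:primitive}
f=e^{-\int_x\theta}\int_xe^{\int_x\theta}\,\eta.
\end{equation}

Now let $\phi:\fm(X)\to\fm(Y)$ be a Hodge morphism. Write $\theta\mapsto\theta'$ for the induced map $H^1(Y,\C)\to H^1(X,\C)$. Take $H$ to be a subspace of $H^1(Y,\C)$, and use this map to define cocycles on $X$. A cocycle $z\in\wh Z(Y)$ gives a representation
\[\gamma\longmapsto\begin{pmatrix}\chi_\theta(\gamma)&z(\gamma)\\0&1\end{pmatrix}\]
in a metabelian pro-unipotent group, and hence a representation of $\fm(Y)$. Composing with $\phi$, we obtain an $\wh\cO$-linear map
\[\Phi:\wh Z(Y)\longrightarrow\wh Z(X),\qquad\Phi(\kappa_Y)=\kappa_X.\]
The Taylor coefficients of $z$ are functionals on the completed enveloping algebra of $\fm(Y)$, and $\Phi$ pulls each of them back by $\phi$. This pullback does not increase length, and it preserves $F$ and $\ov F$.

For the rest of this section, $Y$ is a hyperbolic curve of genus $g\geq1$, and $S=\ov Y\setminus Y$. We take $H=W_1H^1(Y,\C)$, the space of harmonic forms on $\ov Y$. Write $\theta=A+B$ with $A\in H^{1,0}$ and $B\in H^{0,1}$, and let $a=(a_1,\dots,a_g)$ and $b=(b_1,\dots,b_g)$ be linear coordinates for $A$ and $B$. Let $\Lambda\subset H$ be the group of forms with periods in $2\pi i\Z$. For $\lambda\in\Lambda$, put
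\[e_\lambda(q)=\exp\int_y^q\lambda.\]
The map $q\mapsto(e_\lambda(q))_\lambda$ is the Abel--Jacobi embedding of $\ov Y$ in $\Hom(\Lambda,U(1))$.

Let $(C,o)$ be a pointed curve with a type-preserving linear map from $H$ to the harmonic forms on $\ov C$. We suppress this map from the notation. Let $L_B$ be the trivial $C^\infty$ line bundle on $\ov C$ with holomorphic structure $\db+B$, and put
\[E_B(C)=H^0(\ov C,L_B\otimes\Omega^1(D)).\]
Its elements are logarithmic $(1,0)$-forms that are $(A+B)$-closed for every $A$.

\begin{lemma}\label{l:basis}
Suppose that $C$ is affine. Then $Z(C)$ has a basis consisting of cocycles $z(\sigma_i)$ and $z(\eta_j)$, for entire families of $\theta$-closed logarithmic forms with the following properties. The $\sigma_i$ depend only on $B$ and form a basis of each $E_B(C)$. The $(0,1)$-part of $\eta_j$ depends only on $B$, and its $(1,0)$-part is a polynomial of degree at most one in $a$.
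\end{lemma}

\begin{proof}
Let $g_C$ be the genus of $C$. Since $L_B$ has degree zero and $D$ is nonempty, $H^1(L_B\otimes\Omega^1(D))$ and $H^0(L_B(-o))$ vanish. So $E_B(C)$ and
\[H^1(L_B(-o))=\{(0,1)\text{-forms}\}\big/\{(\db+B)f:f(o)=0\}\]
form holomorphic vector bundles on $H^{0,1}\cong\C^g$, of ranks $g_C+|D|-1$ and $g_C$. They are trivial by the Oka--Grauert principle. Let the $\sigma_i$ be a frame of the first. Because $\C^g$ is Stein, we can represent a frame of the second by entire families of $(0,1)$-forms $\tau_j$. For the same reason, we can solve
\[(\db+B)\tilde\sigma_j=-(\partial+A)\tau_j\]
with logarithmic $(1,0)$-forms $\tilde\sigma_j$ that are entire in $b$ and of degree at most one in $a$. Put $\eta_j=\tau_j+\tilde\sigma_j$.

We have $2g_C+|D|-1=\dim Z_\theta(C)$ cocycles, so it suffices to show that they are independent at each $\theta$. Suppose that a linear combination $\eta$ of the forms equals $df+f\theta$ with $f(o)=0$. By \eqref{e:primitive}, $f$ grows at most logarithmically along $D$. Since $(\db+B)f$ is smooth on $\ov C$, the singularities of $f$ are removable. Thus the $(0,1)$-part of $\eta$ is zero in $H^1(L_B(-o))$, and no $\eta_j$ occurs in $\eta$. Then $f$ is a holomorphic section of $L_B(-o)$, so $f=0$ and $\eta=0$.
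\end{proof}

Say that a formal cocycle has \emph{degree at most $n$} if the coefficient of each monomial $a^Ib^K$ lies in $F^{|I|+1-n}$. Define the \emph{conjugate degree} in the same way, using $\ov F$ and $|K|$.

\begin{lemma}\label{l:degree}
Suppose that $C$ is affine, and let $z=\sum p_iz(\sigma_i)+\sum q_jz(\eta_j)$ be a formal cocycle. The following are equivalent:
\begin{enumerate}
\item $z$ has degree at most $n$;
\item the $p_i$ and $q_j$ are polynomials in $a$ over $\C[[b]]$, of degrees at most $n$ and $n-1$ respectively.
\end{enumerate}
If $z$ is entire, they are also equivalent to
\begin{enumerate}
\item[(3)] $z=z(\sigma+\tau)$ for an entire family of $\theta$-closed logarithmic forms, where $\sigma$ and $\tau$ are polynomials in $a$ of degrees at most $n$ and $n-1$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (3). In \eqref{e:cocycle}, each iterated integral that contributes to the coefficient of $a^Ib^K$ involves at least $|I|+1-n$ forms of type $(1,0)$. So (1) holds by (H3). Clearly (2) implies (3) for entire cocycles. Applying this to one monomial at a time, we see that (2) implies (1) for formal cocycles.

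Assume (1), and let $a^Ib^K$ be a monomial of lowest order in $z$. Its coefficient is a homomorphism $\pi_1(C)\to\C$, so it lies in $F^{|I|+1-n}H^1(C,\C)$. This space is zero if $|I|>n$. It is spanned by the values of the $z(\sigma_i)$ at $\theta=0$ if $|I|=n$. We may therefore cancel the monomial by subtracting a term allowed by (2). Repeating this at each order proves (2).
\end{proof}

If $Y$ is affine, put $Y^\circ=Y$. Otherwise, pick a point $s\neq y$ and put $Y^\circ=Y\setminus\{s\}$. Then $Z(Y)\subset Z(Y^\circ)$. Because morphisms of mixed Hodge structures are strict, the degree of a cocycle on $Y$ may be computed on $Y^\circ$.

\begin{lemma}\label{l:koszul}
The $\cO$-module $Z(Y)$ is generated by finitely many cocycles of degree at most $2$. Every $\cO$-linear map $\Delta$ from $Z(Y)$ to a finite free module extends to $Z(Y^\circ)$. The resulting linear maps $\Delta_\theta$ on $Z_\theta(Y)$ do not depend on the extension.
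\end{lemma}

\begin{proof}
By Lemmas \ref{l:basis} and \ref{l:degree}, we may suppose that $Y$ is compact, so $g\geq2$. Fix a path from $y$ to $s$, and let $\gamma_s$ be the corresponding loop around $s$. For $z\in Z(Y^\circ)$, put
\[r(z)=\frac1{2\pi i}\,e^{-\int_y^s\theta}z(\gamma_s).\]
Then $Z(Y)=\ker r$ and $r(z(\eta))=\Res_s\eta$. Let $z_1,\dots,z_{2g}$ be the basis from Lemma \ref{l:basis}, and put $r_i=r(z_i)$. Each $r_i$ has degree at most one in $a$. The cokernel of $r$ at $\theta$ is $H^2(Y,\chi_\theta)$, so the common zero set of the $r_i$ is $\Lambda$.

Since $\Lambda$ is discrete and $\dim H=2g$, the Koszul complex of the $r_i$ has homology only in degree $0$. Its dual has cohomology only in degree $2g$. By Cartan's Theorem B, the same holds for global sections. Exactness in degree $1$ shows that $Z(Y)$ is generated by
\[z_{ij}=r_iz_j-r_jz_i,\]
and these have degree at most $2$. Exactness of the dual complex in degree $2$ shows that $\Delta$ extends. Its exactness in degree $1$ shows that two extensions differ by a multiple of $r$, which vanishes on $Z_\theta(Y)$.
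\end{proof}

Our last lemma recognizes the points of $\ov Y$ from the spaces $E_B(Y)$. It is a concrete case of the duality for Picard bundles in \cite{Mukai}, and we give a direct proof. The group $\Lambda$ acts on the pairs $(B,\sigma)$ with $\sigma\in E_B(Y)$ by
\[\lambda\cdot(B,\sigma)=(B+\lambda^{0,1},e_\lambda^{-1}\sigma).\]
For $w\in\ov Y$, we write $\sigma(w)$ for the value of $\sigma$ in the fiber of $\Omega^1(S)$ at $w$, which we identify with $\C$.

\begin{lemma}\label{l:evaluation}
Let $\nu(B,\sigma)$ be a holomorphic function of such pairs that is linear in $\sigma$ and not identically zero. Suppose that $\nu(\lambda\cdot(B,\sigma))=\varepsilon(\lambda)\nu(B,\sigma)$ for a character $\varepsilon:\Lambda\to U(1)$. Then there is a point $w\in\ov Y$ such that $\varepsilon(\lambda)=e_\lambda(w)^{-1}$ for all $\lambda$, and $\nu$ is a constant multiple of $\sigma(w)$.
\end{lemma}

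\begin{proof}
Put $d=2g-2+|S|\geq1$. Every effective divisor of degree $d$ on $\ov Y$ is the divisor of zeros of some $\sigma\in E_B(Y)$. The pair $(B,\sigma)$ is unique up to scaling $\sigma$ and the action of $\Lambda$. Fix an effective divisor $Q$ of degree $d-1$. Choose pairs $(B(q),\sigma_q)$ with divisor $Q+q$, locally holomorphically in $q$. Here $B(q)$ is a translate of the Abel--Jacobi map. So, up to scaling, continuation around a loop acts by an element $\lambda\in\Lambda$ that is independent of $Q$, and every $\lambda$ occurs. For $v\notin Q$, the function $q\mapsto\sigma_q(v)$ vanishes only at $v$. It does so to first order, since $\sigma_q(v)$ is a local equation for the diagonal.

Choose $Q$ so that $\nu(B(q),\sigma_q)$ is not identically zero, and choose $v\notin Q$. Then $\nu(B(q),\sigma_q)/\sigma_q(v)$ is a multivalued meromorphic function of $q$ with multipliers $\varepsilon(\lambda)e_\lambda(v)$. Its divisor has degree zero, so it is $w-v$ for some point $w$. Now take another $Q$ that avoids $v$ and $w$. The function $\sigma_q(w)/\sigma_q(v)$ also has divisor $w-v$, and its multipliers are $e_\lambda(v)/e_\lambda(w)$. The quotient of the two functions is holomorphic with single-valued absolute value, so it is constant. Thus $\varepsilon(\lambda)=e_\lambda(w)^{-1}$.

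It follows that $\nu(B,\sigma)/\sigma(w)$ depends only on the divisor $q_1+\dots+q_d$ of $\sigma$, which we take to avoid $w$. In each variable $q_i$, it is a meromorphic function on $\ov Y$ with at most one simple pole. Since $g\geq1$, it is constant. The pairs with $\sigma(w)=0$ are handled by continuity.
\end{proof}

\section{Proof of Theorem}\label{s:proof}

We first treat the case where $X$ is an affine curve, and we reduce to it at the end of the section. Let $\phi:\fm(X)\to\fm(Y)$ be a Hodge morphism, and put $S=\ov Y\setminus Y$.

\begin{proposition}\label{p:zero}
If $X$ is an affine curve and $Y$ has genus zero, then $\phi=h_*$ for a pointed morphism $h:X\to Y$.
\end{proposition}

\begin{proof}
Here $[\fm(Y),\fm(Y)]\subset W_{-4}$. By Lemma \ref{l:unique}, it suffices to find $h$ with $h^*\theta=\theta'$ for all $\theta$ in $H=H^1(Y,\C)$. If every $\theta'$ is zero, we take $h$ constant, so suppose otherwise. Both $\theta$ and $\theta'$ lie in $F^1$, and we identify them with holomorphic logarithmic forms.

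We claim that for $\omega\in H$,
\begin{equation}\label{e:transport}
\Phi(z_\theta(\omega))=z_{\theta'}(\omega').
\end{equation}
By (H3), the Taylor coefficients of order $k-1$ on both sides lie in $F^k$. They have length at most $k$. They agree on $J^k$, where they depend only on the map induced by $\phi$ on $H_1$. Their differences then have length at most $k-1$ and vanish by (H2).

Identify cocycles with their values on free generators. Then $\omega\mapsto z_\theta(\omega)$ is a square matrix $M(\theta)$ of entire functions. Suppose that it kills some $\omega\neq0$. Then $\omega=df+f\theta$, where $f$ is nonzero, holomorphic on $Y$, and zero at $y$. By \eqref{e:primitive}, $f$ has moderate growth, so it is a rational function. It must have a pole, say of order $m$ at $s\in S$. Since $\omega$ has only simple poles, $\Res_s\theta=m$. Thus $M(\theta)$ is invertible away from the hyperplanes
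\[\Res_s\theta=m,\qquad s\in S,\quad m=1,2,\dots.\]
By \eqref{e:transport}, $\Phi$ is the Taylor series of a meromorphic matrix on $H$ whose poles lie on these hyperplanes.

Conjugating the complex structure reverses the orientation, so it changes the sign of the residues of a cohomology class. Hence the poles of $\Phi$ also lie on the hyperplanes $\Res_s\theta=-m$. Because $|S|\geq3$, no two of the functionals $\Res_s$ are proportional. The two families of hyperplanes therefore meet in codimension two, and $\Phi$ is entire. Consequently, for every $\theta,\omega\in H$,
\begin{equation}\label{e:exact}
z_\theta(\omega)=0\quad\Longrightarrow\quad z_{\theta'}(\omega')=0.
\end{equation}

Any two of the subspaces $\ker\Res_s$ span $H$. So we can choose a coordinate $t$ on $\PP^1$ such that $y=0$, $\infty\in S$, and $\theta\mapsto\theta'$ is nonzero on $\ker\Res_\infty$. For finite $s\in S$, put $\omega_s=dt/(t-s)$. Let $P$ be the affine hyperplane of forms $\theta=\sum u_s\omega_s$ with $\sum u_s=-1$. For $\theta\in P$ we have $dt+t\theta=\sum su_s\omega_s$. By \eqref{e:exact}, there is a unique function $f_\theta$ on $X$ with
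\begin{equation}\label{e:ode}
df_\theta+f_\theta\,\theta'=\sum su_s\omega_s',\qquad f_\theta(x)=0.
\end{equation}
By \eqref{e:primitive}, it is holomorphic on $X$, meromorphic on $\ov X$, and entire in $\theta\in P$.

We show that $f_\theta$ is independent of $\theta$. As above, a pole of $f_\theta$ at $p\in\ov X$ has order $\Res_p\theta'$. Outside countably many proper affine subspaces of $P$, this residue is an integer only if it is constant on $P$. So these $f_\theta$, and by continuity all $f_\theta$, lie in a fixed finite-dimensional space of functions vanishing at $x$. On this space \eqref{e:ode} is a linear system with a unique solution. By Cramer's rule $f_\theta$ is rational in $\theta$, and being entire, it is a polynomial. If its degree were positive, its leading form $f^{\mathrm{top}}_\theta$ would satisfy $f^{\mathrm{top}}_\theta\,\theta'=0$ for all $\theta\in\ker\Res_\infty$. This is impossible, since both factors are nonzero for general $\theta$.

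Write $h=f_\theta$. Taking $\theta=-\omega_s$ in \eqref{e:ode} gives $dh=(h-s)\omega'_s$. Hence $h-s=-s\exp\int_x\omega'_s$ has no zeros on $X$. So $h$ maps $X$ to $Y$ and $x$ to $y$, and $h^*\omega_s=\omega_s'$.
\end{proof}

Now suppose that $X$ is an affine curve, $Y$ has genus $g\geq1$, and $\phi$ is surjective. We return to $H=W_1H^1(Y,\C)$. The map $\theta\mapsto\theta'$ is an injective type-preserving map from $H$ to the harmonic forms on $\ov X$. So Lemmas \ref{l:basis} and \ref{l:degree} apply to $C=X$. The map $\Phi$ increases neither the degree nor the conjugate degree. The following lemma is the step in which the lattice appears.

\begin{lemma}\label{l:entire}
We have $\Phi(Z(Y))\subset Z(X)$. For each $\lambda\in\Lambda$, the periods of $\lambda'$ lie in $2\pi i\Z$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset\wh\cO$ be the ring of formal power series in $a$ whose coefficients are entire functions of $b$. It contains $\cO$ and $\C[[a]][b]$. By the conjugate version of Lemma \ref{l:koszul}, $Z(Y)$ is generated by cocycles of finite conjugate degree. By the conjugate version of Lemma \ref{l:degree}, their images have coordinates in $\C[[a]][b]$ with respect to the conjugate basis of $Z(X)$. Any two bases of $Z(X)$ differ by a matrix over $\cO$. Hence for every $z\in Z(Y)$, the coordinates of $\Phi z$ in the basis of Lemma \ref{l:basis} lie in $\mathcal R$.

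If $z$ has finite degree, these coordinates are also polynomials in $a$. An element of $\mathcal R$ that is a polynomial in $a$ is entire. Since cocycles of finite degree generate $Z(Y)$, the first claim follows.

By Lemma \ref{l:koszul}, we may now evaluate the identity $\Phi\kappa_Y=\kappa_X$ at any point of $H$. At $\lambda\in\Lambda$, the cocycle $\kappa_Y$ is zero. So $\kappa_X$ is zero there too, which means that $\exp\int_\gamma\lambda'=1$ for every loop $\gamma$.
\end{proof}

Thus we have functions $e_{\lambda'}=\exp\int_x\lambda':\ov X\to U(1)$. Translation $\theta\mapsto\theta+\lambda$ acts on both $Z(Y)$ and $Z(X)$. On $Y^\circ$ we have
\begin{equation}\label{e:translate}
z_{\theta+\lambda}(\eta)=z_\theta(e_\lambda\eta),
\end{equation}
and on $X$ we have the same formula with $e_{\lambda'}$. By part (3) of Lemma \ref{l:degree}, translation preserves the degree, and likewise it preserves the conjugate degree.

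Let $\cH$ be the vector space of $\cO$-linear maps $\Delta:Z(Y)\to Z(X)$ that increase neither degree nor conjugate degree and satisfy $\Delta\kappa_Y=c(\Delta)\kappa_X$ for a constant $c(\Delta)$. Then $\Phi\in\cH$ and $c(\Phi)=1$. The group $\Lambda$ acts on $\cH$ by replacing $\Delta_\theta$ with $\Delta_{\theta+\lambda}$, and this action preserves $c$.

\begin{lemma}\label{l:finite}
The space $\cH$ is finite-dimensional.
\end{lemma}

\begin{proof}
Suppose that every $\Delta z$ vanishes to order at least $m$ at $\theta=0$. The order $m$ term of $\Delta z$ is then a linear combination of the order $m$ terms of the images of any set of generators. Using the generators from Lemma \ref{l:koszul}, we see from Lemma \ref{l:degree} that it has degree at most $2$ in $a$. Using the conjugate generators, we see that it has degree at most $2$ in $b$. So it is zero if $m\geq5$, and in that case $\Delta=0$ by induction. Hence $\Delta$ is determined by the $4$-jets of the images of finitely many generators.
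\end{proof}

\begin{lemma}\label{l:eigen}
Let $\Delta\in\cH$ satisfy $\Delta_{\theta+\lambda}=\varepsilon(\lambda)\Delta_\theta$ for a character $\varepsilon:\Lambda\to\C^*$.
\begin{enumerate}
\item If $c(\Delta)=0$, then $\Delta=0$.
\item If $c(\Delta)=1$ and $\varepsilon=1$, then there is a pointed morphism $h:X\to Y$ with $h^*\theta=\theta'$ for all $\theta\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct linear maps $\Psi_B:E_B(Y)\to E_B(X)$ such that
\begin{equation}\label{e:psi}
\Delta_{A+B}\,z_{A+B}(\sigma)=z_{A+B}(\Psi_B\sigma)\qquad\text{for all }A.
\end{equation}
Expand $\Delta_Bz_B(\sigma)$ in the basis of Lemma \ref{l:basis} for $X$, and let $p_i$ be the coefficient of $z_B(\sigma_i)$. Put $\Psi_B\sigma=\sum p_i\sigma_i$. This is holomorphic in the pair $(B,\sigma)$.

By Lemma \ref{l:degree}, the entire cocycles of degree at most $0$ come exactly from the entire sections $B\mapsto\sigma(B)\in E_B$. Since $\Delta$ preserves them, \eqref{e:psi} holds whenever $\sigma$ is a value of such a section. This covers every $\sigma$ if $Y$ is affine. If $Y$ is compact, then $E_B(Y)$ is the kernel of $\Res_s$ on $E_B(Y^\circ)$, a space of dimension $g$. When $L_B$ is nontrivial, $\Res_s\neq0$, and the kernel is spanned by the values of the sections $(\Res_s\sigma_i)\sigma_j-(\Res_s\sigma_j)\sigma_i$ built from a frame on $Y^\circ$. All pairs $(B,\sigma)$ form a hypersurface of dimension $2g-1$, while those with $L_B$ trivial form a subset of dimension $g<2g-1$. So \eqref{e:psi} holds in general by continuity.

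At $\theta=A$ we have $\kappa_Y=z_A(A)$, with $A\in E_0(Y)$. Writing $c=c(\Delta)$, we deduce from \eqref{e:psi} that
\begin{equation}\label{e:normal}
\Psi_0A=cA'.
\end{equation}
From \eqref{e:translate} and \eqref{e:psi}, we also get
\[\Psi_{B+\lambda^{0,1}}(e_\lambda^{-1}\sigma)=\varepsilon(\lambda)\,e_{\lambda'}^{-1}\,\Psi_B\sigma.\]
The forms $\lambda^{0,1}$ make up a lattice in $H^{0,1}$. So there is a complex linear function $\ell$ on $H^{0,1}$ such that $\varepsilon_0(\lambda)=\varepsilon(\lambda)e^{-\ell(\lambda^{0,1})}$ is unitary. For $p\in X$, the function
\[\nu_p(B,\sigma)=e^{-\ell(B)}(\Psi_B\sigma)(p)\]
transforms under $\Lambda$ by the unitary character $\varepsilon_0(\lambda)e_{\lambda'}(p)^{-1}$.

Suppose that $\Psi\neq0$. Then $\nu_p\neq0$ for all but finitely many $p$. By Lemma \ref{l:evaluation} and continuity, the map
\[\ov X\longrightarrow\Hom(\Lambda,U(1)),\qquad p\longmapsto\big(\varepsilon_0(\lambda)^{-1}e_{\lambda'}(p)\big)_\lambda\]
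lands in the embedded curve $\ov Y$. It therefore defines a smooth map $h:\ov X\to\ov Y$ with
\begin{equation}\label{e:h}
e_\lambda\circ h=\varepsilon_0(\lambda)^{-1}e_{\lambda'}.
\end{equation}
Differentiating gives $h^*\lambda=\lambda'$. As $\Lambda$ spans $H$, we have $h^*\theta=\theta'$ for all $\theta$. In particular, $h$ is holomorphic and nonconstant. Lemma \ref{l:evaluation} also gives, for all but finitely many $p$, a number $\rho(p)$ such that
\[(\Psi_B\sigma)(p)=\rho(p)\,e^{\ell(B)}\,(h^*\sigma)(p)\]
for every pair $(B,\sigma)$. By \eqref{e:normal}, $\rho(p)=c$. So if $\Psi\neq0$, then
\begin{equation}\label{e:pullback}
\Psi_B\sigma=c\,e^{\ell(B)}h^*\sigma.
\end{equation}

To prove (1), let $c=0$. Then \eqref{e:pullback} forces $\Psi=0$. Hence $\Delta_\theta$ kills $\kappa_Y$ and the cocycles coming from $E_B(Y)$. By the conjugate argument, it also kills those coming from $\theta$-closed $(0,1)$-forms on $\ov Y$. We claim that these cocycles span $Z_\theta(Y)$ when $\theta$ is purely imaginary and not in $\Lambda$. Indeed, $L_B$ is then nontrivial, so elements of $E_B(Y)$ have arbitrary residues along $S$. After subtracting one of them, a given cocycle descends to $\pi_1(\ov Y)$. By the Hodge decomposition for the unitary character $\chi_\theta$, it is then the sum of a multiple of $\kappa_Y$ and the cocycles of two $\theta$-closed forms of types $(1,0)$ and $(0,1)$. Thus $\Delta$ vanishes on a dense subset of $iH^1(\ov Y,\R)$. Being entire, it is zero.

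To prove (2), let $c=1$ and $\varepsilon=1$. Then $\ell=0$ and $\varepsilon_0=1$, and $\Psi\neq0$ by \eqref{e:normal}. Evaluating \eqref{e:h} at $x$ gives $h(x)=y$. Choose $B$ and $\sigma\in E_B(Y)$ with a pole at every point of $S$. Since $h^*\sigma=\Psi_B\sigma$ has no pole on $X$, we have $h(X)\subset Y$.
\end{proof}

\begin{proposition}\label{p:positive}
If $X$ is an affine curve, $Y$ has positive genus, and $\phi$ is surjective, then $\phi=h_*$ for a pointed morphism $h:X\to Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:finite}, the kernel of $c:\cH\to\C$ is a finite-dimensional representation of the abelian group $\Lambda$. By Lemma \ref{l:eigen}(1), it has no common eigenvector, so it is zero. Hence $\Phi$ is the only element of $\cH$ with $c=1$. In particular it is fixed by $\Lambda$, and Lemma \ref{l:eigen}(2) gives a morphism $h$. The map on cocycles induced by $h$ also lies in $\cH$ and has $c=1$, so it equals $\Phi$.

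Let $\xi\in\fm(X)$, and put $\zeta=\phi(\xi)-h_*(\xi)$. By Lemma \ref{l:unique}, it remains to show that $\zeta\in W_{-3}$. For $z\in Z(Y)$, let $\dot z:\fm(Y)\to\wh\cO$ be the upper right entry of the associated representation. It satisfies
\[\dot z([\xi_1,\xi_2])=\theta(\xi_1)\dot z(\xi_2)-\theta(\xi_2)\dot z(\xi_1).\]
We have shown that $\theta(\zeta)=0$ and $\dot z(\zeta)=0$ for all $\theta$ and $z$. If $Y$ is compact, then $H=H^1(Y,\C)$. If $Y$ is affine, the constant terms of the cocycles $z$ fill out $H^1(Y,\C)$. In both cases, $\zeta$ has zero image in $H_1(Y,\C)$. Let $\zeta_2\in\bigwedge^2H_1(Y,\C)$ represent $\zeta$ modulo triple commutators.

If $Y$ is affine, the linear terms of the $\dot z(\zeta)$ show that $\langle\theta\wedge u,\zeta_2\rangle=0$ for all $\theta,u\in H$. So $\zeta_2\in W_{-2}H_1\wedge H_1$, and $\zeta\in W_{-3}$. If $Y$ is compact, use the cocycles $z_{ij}$ from the proof of Lemma \ref{l:koszul}. The linear term of $r_i$ is a fixed nonzero multiple of the cup product of $\theta$ with the constant term of $z_i$. So the quadratic terms of the $\dot z_{ij}(\zeta)$ show that $\langle\theta\wedge u,\zeta_2\rangle=0$ whenever $\theta\cup u=0$. Then $\zeta_2$ is a multiple of the class of the surface relation. Hence $\zeta$ vanishes modulo triple commutators and again lies in $W_{-3}$.
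\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Embed $Y$ in a group $G$ as follows. If $Y$ has positive genus, let $G$ be the Jacobian of $\ov Y$. Otherwise let $G\cong\C^*$ be the complement in $\PP^1$ of two points of $S$. By the universal property of the Albanese variety and \cite[\S10.1]{DeligneIII}, morphisms $X\to G$ sending $x$ to $y$ correspond bijectively to morphisms of mixed Hodge structures $H_1(X,\Z)\to H_1(G,\Z)$. Hence $h\mapsto h_*$ is injective. If $h$ is dominant, it is surjective on $H_1(-,\C)$, so $h_*$ is surjective.

Let $\phi:\fm(X)\to\fm(Y)$ be a Hodge morphism, assumed surjective if $Y$ has positive genus. We may suppose that $X$ is not a point. For each $p\in X$, there is a pointed morphism from an affine curve $C$ to $X$ that is surjective on $\pi_1$ and has $p$ in its image. This is clear if $X$ is a curve. Otherwise, blow up $x$ and $p$, which does not change $\pi_1$, and take a general linear curve section of the result. It meets the exceptional divisors, and it is surjective on $\pi_1$ by the Lefschetz theorem for quasi-projective varieties \cite[Part II]{GM}. Deleting a general point makes it affine.

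By Propositions \ref{p:zero} and \ref{p:positive}, the composite $\fm(C)\to\fm(X)\to\fm(Y)$ is induced by a pointed morphism $h_C:C\to Y$. Since $H_1(C,\Z)\to H_1(X,\Z)$ is onto, the map $H_1(X,\C)\to H_1(G,\C)$ given by $\phi$ is defined over $\Z$. So it comes from a pointed morphism $h:X\to G$. By uniqueness, $h$ restricts to $h_C$ on each of our curves. Thus $h(p)\in Y$ for every $p$. As $\fm(C)\to\fm(X)$ is onto, $\phi=h_*$. If $\phi$ is surjective, then $h$ is nonconstant and hence dominant.

Finally, a Hodge morphism $\fg(X)\to\fg(Y)$ induces one on $\fm$, to which the above applies. The kernel of $\fg(Y)\to\fm(Y)$ lies in $W_{-3}$, so Lemma \ref{l:unique} gives the statements for $\fg$.
\end{proof}

\section{Proof of Corollaries}\label{s:corollaries}

\begin{proof}[Proof of Corollary \ref{c:local}]
Let $\phi$ be a Hodge morphism of the pro-objects. Let $f$ be a unit of $\cO_{Y,y}$, and let $c$ be a constant different from $0$ and $f(y)$. Then $f$ maps a neighborhood of $y$ to $\PP^1\setminus\{0,c,\infty\}$. By the genus zero case of Theorem \ref{t:main}, $f_*\circ\phi$ is induced by a unit $f'$ of $\cO_{X,x}$. This unit is characterized by
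\[f'(x)=f(y),\qquad[d\log f']=\phi^*[d\log f].\]
So $f\mapsto f'$ is independent of $c$, multiplicative, the identity on constants, and functorial in $\phi$. Moreover, $(f-c)'=f'-c$. Apply this with $f=f_1/f_2$ and $c=-1$. We find that $(f_1+f_2)'=f_1'+f_2'$ whenever $f_1$, $f_2$ and $f_1+f_2$ are units.

For any $f\in\cO_{Y,y}$, put $f'=(f+c)'-c$, where $c$ is a constant such that $f+c$ is a unit. This does not depend on $c$. Choosing the constants generally, we see that $f\mapsto f'$ is $\C$-linear. It is multiplicative because the units span $\cO_{Y,y}$, and it is local because $f'(x)=f(y)$.
\end{proof}

For the second corollary we use the fact that period maps are definable in an o-minimal structure, an idea we take from \cite{BBKT}.

\begin{proof}[Proof of Corollary \ref{c:finite}]
There are finitely many topological types to consider, so fix the types of $X$ and $Y$. For each, choose a variety that carries a family containing all pointed curves of that type, with labelled punctures and level three structure. Choose a normal crossings compactification of this base. The local monodromies are unipotent on $H_1$ and hence on every $\fm_k$. By \cite[Part II]{HainDR}, the $\fm_k$ form admissible variations of mixed Hodge structure. By \cite[Proposition 1.11.3]{Kashiwara}, their Hodge filtrations extend to subbundles of the canonical extensions.

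Cover the base by finitely many products of discs and sectors, each relatively compact in a coordinate chart of the compactification. The cover does not depend on $k$. On each piece, trivialize the local systems. Then $W$, the bracket and the real structure are constant, while
\[F(t)=\exp\Big(\sum_j\frac{\log t_j}{2\pi i}N_j\Big)\widetilde F(t),\]
where the $N_j$ are nilpotent and $\widetilde F$ is holomorphic on the whole chart. Thus $F$ and $\ov F$ are real-analytic and definable in $\R_{\mathrm{an},\exp}$. So is the Lie algebra isomorphism $\iota:\gr^W\fm_k\to\fm_k$ given by Deligne's bigrading.

Fix one piece for $X$ and one for $Y$. Let $T$ be the product of these pieces with the space of graded linear maps
\[\psi:\gr^W\fm_2(X)\longrightarrow\gr^W\fm_2(Y).\]
For $k\geq2$, let $T_k\subset T$ be the set where $\psi$ is induced by a Hodge morphism $\fm_k(X)\to\fm_k(Y)$. The Lie algebra $\gr^W\fm_k(X)$ is generated in weights $-1$ and $-2$. So $\psi$ has at most one extension $\psi_k$ to a homomorphism of graded Lie algebras. Its existence is a polynomial condition on $\psi$, and $\psi_k$ is then polynomial in $\psi$. The only possible Hodge morphism inducing $\psi$ is $\iota_Y\psi_k\iota_X^{-1}$, and $T_k$ is the locus where this map exists and preserves $F$ and $\ov F$. Therefore $T_2\supset T_3\supset\cdots$ are definable closed real-analytic subsets of $T$.

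We claim that for every definable set $V\subset T$, the sequence $V\cap T_k$ is eventually constant. We induct on $\dim V$. By analytic cell decomposition in $\R_{\mathrm{an},\exp}$ \cite{DM}, we may suppose that $V$ is a connected real-analytic manifold. Either $V$ lies in every $T_k$, or some $V\cap T_k$ has smaller dimension and the inductive hypothesis applies to it. This proves the claim.

Taking $V=T$, we find a $k$, valid for all of the finitely many choices above, such that $T_l=T_k$ for all $l\geq k$. A Hodge morphism $\fm_k(X)\to\fm_k(Y)$ then lifts to every level $l$, and the lifts are compatible because they are unique. So it lifts to a Hodge morphism $\fm(X)\to\fm(Y)$, which is surjective if the original one is. By Theorem \ref{t:main}, the lift is $h_*$ for a pointed morphism $h$. As we saw in the proof of that theorem, $h$ is determined by its effect on $H_1$, so it is unique.
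\end{proof}

\end{document}
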